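\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathsf T}
\newcommand{\coef}{\succeq_t}
\newcommand{\Hog}[3]{\left\langle\genfrac{}{}{0pt}{}{#1}{#2}\right\rangle^{(#3)}}

\title[Narayana and Hoggatt Triangles]{Narayana and Hoggatt Triangles:\\
Short Proofs of Hankel Total Positivity and Log-Convexity Preservation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Zeng's theorems on the continuous Narayana and
Hoggatt triangles. Coefficientwise Hankel total positivity of the
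continuous Narayana polynomials, and of all their Jacobi tails, comes
from a normalization in which every row of the Jacobi matrix is a convex
combination of two fixed rows. Multilinearity then leaves only the
determinants $1+t+\cdots+t^s$ and $1+t^s$. Preservation of strong
$t$-log-convexity by both families of transformations comes from one
application of Descartes' rule of signs to a polynomial with at most four
terms. We also reprove, in about a page, the theorem of Chern and Shi on
which the Hoggatt case depends.
\end{abstract}

\maketitle

\section{Introduction}

The Narayana triangles of types $B$ and $A$ are the members $\theta=0$ and
$\theta=1$ of the family
\[
 \mathcal N_\theta(n,k)=\binom nk
 \frac{(\theta+1)_n}{(\theta+1)_k(\theta+1)_{n-k}},\qquad
 P_n^{(\theta)}(t)=\sum_{k=0}^n\mathcal N_\theta(n,k)t^k,
\]
studied by Zeng~\cite{Zeng}. Here $(x)_n=x(x+1)\cdots(x+n-1)$.
Write $f\coef g$ when $f-g\in\R_{\ge0}[t]$. A matrix over $\R[t]$ is
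\emph{coefficientwise totally positive} if each of its minors is
$\coef0$. A sequence $\{f_n\}$ is \emph{coefficientwise Hankel-totally
positive} if $[f_{i+j}]_{i,j\ge0}$ is such a matrix. Put
\[
 \rho_1=\frac2{1+\theta},\qquad
 \rho_k=\frac{k(k+2\theta-1)}{(k+\theta-1)(k+\theta)}\quad(k\ge2).
\]
For $r\ge0$, the $r$th \emph{Jacobi tail} $P_n^{(\theta,r)}(t)$ is the
$(0,0)$ entry of the $n$th power of the tridiagonal matrix with diagonal
entries $1+t$, superdiagonal entries $1$, and subdiagonal entries
$t\rho_{r+1},t\rho_{r+2},\ldots$. Our first aim is the following result
\cite[Theorem~1.2]{Zeng}.

\begin{theorem}[Zeng]\label{thm:hankel}
Let $\theta\ge0$. Then $\{P_n^{(\theta)}(t)\}_{n\ge0}$ is coefficientwise
Hankel-totally positive, and so is $\{P_n^{(\theta,r)}(t)\}_{n\ge0}$ for
each $r\ge0$. One has
\begin{equation}\label{eq:gamma}
 P_n^{(\theta)}(t)=\sum_{j=0}^{\lfloor n/2\rfloor}
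 \frac{n!}{j!(n-2j)!(\theta+1)_j}\,t^j(1+t)^{n-2j},
\end{equation}
and for fixed $t\ge0$ these numbers are the moments of a probability
measure on $[(1-\sqrt t)^2,(1+\sqrt t)^2]$.
\end{theorem}

The endpoints $\theta=0,1$ were known earlier, by work of Sokal and of
Wang and Zhu~\cite{WangZhu}; see also~\cite{LLYZ}. The proof
in~\cite{Zeng} and the proof of the $q$-analogue in~\cite{ZengQ} share a
comparison theorem for continuants, obtained from a telescoping identity
by induction over boxes of weights. That theorem is combined with an
explicit expansion of the orthogonal polynomials and with the
monotonicity of $\rho_k$. The cases $\theta\ge1$, $0<\theta<1$ and
$\theta=0$ are handled separately. We keep the standard passage from a
Jacobi matrix to its Hankel matrix, and replace all these other steps by
the linearity of a determinant in each row.

Our second aim concerns linear transformations. A sequence $\{f_n\}$ in
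$\R_{\ge0}[t]$ is \emph{strongly $t$-log-convex} if
$f_{n-1}f_{m+1}\coef f_nf_m$ whenever $m\ge n\ge1$. The $d$-Hoggatt
numbers are
\[
 \Hog nkd=\prod_{j=0}^{d-1}\frac{\binom{n+j}k}{\binom{k+j}k}
 =\prod_{j=1}^d\frac{(j)_n}{(j)_k(j)_{n-k}}.
\]
The next statement combines \cite[Theorems~1.3 and~1.4]{Zeng}.

\begin{theorem}[Zeng]\label{thm:preserve}
Let $\{f_k(t)\}_{k\ge0}$ be strongly $t$-log-convex. Then so are the
sequences
\[
 \textup{(a)}\ \ \sum_{k=0}^n\mathcal N_\theta(n,k)f_k(t),
 \qquad\qquad
 \textup{(b)}\ \ \sum_{k=0}^n\Hog nkd f_k(t),
\]
for every real $\theta\ge0$ and every integer $d\ge1$.
\end{theorem}

Zhu and Sun~\cite{ZhuSun}, extending a method of Liu and
Wang~\cite{LiuWang}, reduced statements of this kind to two conditions.
The row polynomials must be strongly $t$-log-convex, and certain mixed
differences, indexed by $m\ge n$, must change sign at most once. For
Hoggatt triangles, Chern and Shi~\cite{ChernShi} proved the first
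condition and the case $m=n$ of the second. This gives preservation of
ordinary log-convexity, for which Liu and Pei~\cite{LiuPei} have since
found a short Cauchy--Schwarz argument. The coefficientwise statement
needs all $m\ge n$. Zeng obtains it from a hypergeometric hitting
inequality, a concavity argument and a study of several boundary ranges.
We show instead that the sign condition is automatic when the rows are
real-rooted.

\begin{theorem}\label{thm:criterion}
Let $w_0=1,w_1,w_2,\ldots$ be positive numbers, and put
\begin{equation}\label{eq:triangle}
 a(n,k)=\frac{w_n}{w_kw_{n-k}}\quad(0\le k\le n),\qquad
 A_n(t)=\sum_{k=0}^na(n,k)t^k.
\end{equation}
Assume that every $A_n$ has only real zeros. Then the transformation
$G_n=\sum_{k=0}^na(n,k)f_k$ preserves strong $t$-log-convexity if and only
if $\{A_n(t)\}_{n\ge0}$ is strongly $t$-log-convex.
\end{theorem}

Sections~\ref{sec:rows} and~\ref{sec:moments} prove
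Theorem~\ref{thm:hankel}. Section~\ref{sec:descartes} proves
Theorem~\ref{thm:criterion}, and Section~\ref{sec:transform} deduces
Theorem~\ref{thm:preserve}. That section also gives a new proof of the
Chern--Shi theorem, which is quoted in~\cite{Zeng}, so our arguments rely
on textbook results only. We do not revisit the independent extension of
the Wang--Yang theorems in \cite[Theorem~1.1]{Zeng}, whose proof is
already brief.

\section{A row-convexity criterion}\label{sec:rows}

For a real sequence $c=(c_0,c_1,\ldots)$, let
\[
 J_c=\begin{pmatrix}
 1+t&1+c_0&&\\
 (1-c_1)t&1+t&1+c_1&\\
 &(1-c_2)t&1+t&\ddots\\
 &&\ddots&\ddots
 \end{pmatrix}.
\]
The parameter $c_k$ occurs in row $k$ only, and that row is
\begin{equation}\label{eq:row}
 (1-c_k)\,(t,\ 1+t,\ 1)+c_k\,(0,\ 1+t,\ 2),
\end{equation}
with the first entry omitted when $k=0$.

\begin{theorem}[Row-convexity criterion]\label{thm:rows}
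If $0\le c_k\le1$ for all $k$, then $J_c$ is coefficientwise totally
positive.
\end{theorem}

\begin{proof}
A determinant is linear in each row. By \eqref{eq:row}, we may therefore
assume that every $c_k$ is $0$ or $1$.

As is well known, a minor of a tridiagonal matrix is a product of entries
and of principal minors on consecutive indices. Indeed, take rows
$i_1<i_2<\cdots$ and columns $j_1<j_2<\cdots$. Unless $i_a=j_a$ and
$i_{a+1}=j_{a+1}=i_a+1$, one of $i_{a+1}-j_a$ and $j_{a+1}-i_a$ is at
least $2$, and the submatrix is block triangular with a break after
position $a$.

A row with $c_k=1$ has zero subdiagonal entry and causes a further break.
It thus suffices to consider consecutive principal blocks in which all
parameters vanish, except perhaps the first one, $c$. If $D_s$ is the
determinant of such a block of size $s$, then
\[
 D_1=1+t,\qquad D_2=1+(1-c)t+t^2,\qquad
 D_{s+1}=(1+t)D_s-tD_{s-1}\quad(s\ge2).
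\]
Hence $D_s=1+t+\cdots+t^s$ for $c=0$, and $D_s=1+t^s$ for $c=1$.
\end{proof}

The following fact is standard; see~\cite{WangZhu,PSZ}. We include the
usual proof.

\begin{proposition}\label{prop:transfer}
If a tridiagonal matrix $J=[J_{ik}]_{i,k\ge0}$ is coefficientwise totally
positive, then $\{(J^n)_{00}\}_{n\ge0}$ is coefficientwise Hankel-totally
positive.
\end{proposition}

\begin{proof}
Let $O(J)=[(J^n)_{0k}]_{n,k\ge0}$, let $O_N$ consist of its rows
$0,\ldots,N$, and put $e=O_0=(1,0,0,\ldots)$. Then
\[
 O_{N+1}=\begin{pmatrix}1&0\\0&O_N\end{pmatrix}
 \begin{pmatrix}e\\J\end{pmatrix}.
\]
Each minor of the last factor is $0$, $1$ or a minor of $J$. By induction
and Cauchy--Binet, $O(J)$ is coefficientwise totally positive. The same
holds for $O(J^\T)$, and hence for
$[(J^{i+j})_{00}]=O(J)\,O(J^\T)^\T$. All sums involved are finite.
\end{proof}

\section{Gegenbauer moments and Narayana polynomials}\label{sec:moments}

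Fix $\theta\ge0$, and from now on take
\[
 c_0=1,\qquad c_k=\frac{\theta}{k+\theta}\quad(k\ge1).
\]
These parameters come from the classical recurrence for the Gegenbauer
polynomials normalized to have value $1$ at $x=1$. We need only that they
lie in $[0,1]$ and satisfy
\begin{equation}\label{eq:c}
 (k+\theta)c_k=\theta\quad(k\ge0),\qquad
 (1+c_{k-1})(1-c_k)=\rho_k\quad(k\ge1).
\end{equation}
We first check directly that $J_c$ has the right moments.

\begin{lemma}\label{lem:moments}
Both sides of \eqref{eq:gamma} are equal to $(J_c^n)_{00}$.
\end{lemma}

\begin{proof}
Put $K=J_c-(1+t)I$. We claim that
\[
 (K^{i+j})_{j-i,0}=\frac{(i+j)!}{i!\,(\theta+1)_j}\,t^j
 \qquad(0\le i\le j).
\]
This is clear for $i+j=0$. Otherwise put $k=j-i$. By induction on $i+j$,
\begin{align*}
 (K^{i+j})_{k0}
 &=(1+c_k)(K^{i+j-1})_{k+1,0}+(1-c_k)\,t\,(K^{i+j-1})_{k-1,0}\\
 &=\frac{(i+j-1)!}{i!\,(\theta+1)_j}\,t^j
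 \bigl[(1+c_k)i+(1-c_k)(\theta+j)\bigr].
\end{align*}
In both lines the first term is zero if $i=0$, and the second is zero if
$k=0$. The bracket equals $i+j+\theta-(k+\theta)c_k=i+j$, which proves
the claim.

Thus $(K^{2j})_{00}=(2j)!\,t^j/(j!(\theta+1)_j)$, while $(K^n)_{00}=0$
for odd $n$. The binomial theorem identifies $(J_c^n)_{00}$ with the
right side of \eqref{eq:gamma}. By Chu--Vandermonde, the coefficient of
$t^k$ there is
\[
 \binom nk\sum_{j\ge0}\frac{(-k)_j(k-n)_j}{j!\,(\theta+1)_j}
 =\binom nk\frac{(\theta+1+n-k)_k}{(\theta+1)_k}
 =\mathcal N_\theta(n,k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hankel}]
A closed walk on a path crosses each edge equally often in the two
directions. So the $(0,0)$ entry of a power of a tridiagonal matrix
depends only on the diagonal and on the products of opposite off-diagonal
entries. By \eqref{eq:c},
\[
 P_n^{(\theta,r)}(t)=\bigl(J_{(c_r,c_{r+1},\ldots)}^{\,n}\bigr)_{00}.
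\]
Theorem~\ref{thm:rows} and Proposition~\ref{prop:transfer} give Hankel
total positivity for every $r\ge0$. Lemma~\ref{lem:moments} gives
$P_n^{(\theta,0)}=P_n^{(\theta)}$ and \eqref{eq:gamma}.

Finally, as in~\cite{Zeng}, let $\nu$ be the probability measure on
$[-1,1]$ with density proportional to $(1-x^2)^{\theta-1/2}$. Its odd
moments vanish, and the beta integral gives
$\int(2x)^{2j}\,d\nu=(2j)!/(j!(\theta+1)_j)$. Hence \eqref{eq:gamma}
says that $P_n^{(\theta)}(t)=\int(1+t+2\sqrt t\,x)^n\,d\nu$, which is the
required representation.
\end{proof}

\section{Descartes' rule and the Zhu--Sun criterion}\label{sec:descartes}

Sign changes in a sequence are counted after deleting its zeros. We use
the lemma that underlies Descartes' rule of signs; see
\cite[Part~V, Chapter~1]{PolyaSzego}.

\begin{lemma}\label{lem:descartes}
For $\gamma>0$, multiplying a real polynomial by $z+\gamma$ does not
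increase the number of sign changes of its coefficients.
\end{lemma}

\begin{proof}
Suppose the new coefficients $y_j=x_{j-1}+\gamma x_j$ alternate in sign
at $j_0<\cdots<j_s$. Choose $i_\nu\in\{j_\nu-1,j_\nu\}$ so that
$x_{i_\nu}$ has the sign of $y_{j_\nu}$. Then $i_0\le\cdots\le i_s$, and
the inequalities are strict because the signs alternate.
\end{proof}

Let $a(n,k)$ be as in \eqref{eq:triangle}, and zero for other integers
$k$. Fix $m\ge n\ge1$ and $0\le h\le m+n$. For $0\le k\le h$ and $l=h-k$,
define the mixed differences
\[
 \alpha_k=a(n-1,k)a(m+1,l)+a(m+1,k)a(n-1,l)
 -a(n,k)a(m,l)-a(m,k)a(n,l).
\]
Note that $\alpha_k=\alpha_{h-k}$.

\begin{proposition}\label{prop:signs}
If $A_{m+n-h}$ has only real zeros, then no positive term of
$\alpha_0,\ldots,\alpha_h$ lies between two negative terms.
\end{proposition}

\begin{proof}
Put $H=m+n-h$. For $p,q\ge0$ with $p+q=m+n$ we have $(p-k)+(q-l)=H$.
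Regrouping the denominators gives
\[
 a(p,k)\,a(q,l)=\frac{w_pw_q}{w_hw_H}\,a(h,k)\,a(H,q-l),
\]
where both sides vanish unless $k\le p$ and $l\le q$. Since
$a(H,q-l)=[z^{H+k}]\,z^pA_H(z)$, it follows that
\begin{equation}\label{eq:key}
 \alpha_k=\frac{a(h,k)}{w_hw_H}\,[z^{H+k}]\,Q(z)A_H(z),
\end{equation}
where
\[
 Q(z)=w_{n-1}w_{m+1}(z^{n-1}+z^{m+1})-w_nw_m(z^n+z^m).
\]
The coefficients of $Q$ have two sign changes. The monic polynomial $A_H$
has positive coefficients, so it is a product of factors $z+\gamma$ with
$\gamma>0$. By Lemma~\ref{lem:descartes}, $QA_H$ has at most two sign
changes. Its first and last nonzero coefficients are positive, so a
positive coefficient between two negative ones would force four.
\end{proof}

What remains is the summation argument of Liu--Wang and
Zhu--Sun~\cite{LiuWang,ZhuSun}.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
For necessity take $f_k=t^k$. For sufficiency, expand
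\[
 2(G_{n-1}G_{m+1}-G_nG_m)=\sum_{h=0}^{m+n}\sum_{k=0}^h\alpha_k\,f_kf_{h-k},
\]
and fix $h$. The hypothesis on $\{A_n\}$ gives
\[
 \sum_k\alpha_k=2\,[t^h](A_{n-1}A_{m+1}-A_nA_m)\ge0.
\]
The products $\pi_k=f_kf_{h-k}$ satisfy $\pi_k=\pi_{h-k}$ and
$\pi_0\coef\pi_1\coef\cdots\coef\pi_{\lfloor h/2\rfloor}\coef0$.

If no $\alpha_k$ is negative, then $\sum_k\alpha_k\pi_k\coef0$. Otherwise
let $\alpha_r$ be the first negative term, so that $\alpha_{h-r}$ is the
last. For $r\le k\le h-r$ we have $\pi_r\coef\pi_k$, and $\alpha_k\le0$
by Proposition~\ref{prop:signs}. For all other $k$ we have
$\pi_k\coef\pi_r$ and $\alpha_k\ge0$. Therefore
\[
 \sum_k\alpha_k\pi_k=\sum_k\alpha_k(\pi_k-\pi_r)+\pi_r\sum_k\alpha_k
 \coef0.\qedhere
\]
\end{proof}

\section{Continuous Narayana and Hoggatt transformations}
\label{sec:transform}

\subsection{Real zeros and the preservation theorem}
The next lemma is a case of Laguerre's theorem on multiplier sequences
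\cite[Part~V]{PolyaSzego}.

\begin{lemma}\label{lem:real}
If $w_n=n!\,(\beta_1)_n\cdots(\beta_s)_n$ with all $\beta_i>0$, then
every $A_n$ has only negative real zeros.
\end{lemma}

\begin{proof}
Let $f=\sum_{k=0}^nx_kz^k$ have $n$ negative zeros. For $\gamma>0$,
Rolle's theorem for $|z|^\gamma f(z)$ on $(-\infty,0]$ shows that
$\gamma f+zf'=\sum(\gamma+k)x_kz^k$ also has $n$ negative zeros, counted
with multiplicity. For $\beta>0$,
\[
 \frac1{(\beta)_k}=\lim_{N\to\infty}N^{-k}
 \prod_{i=0}^{N-1}\frac{\beta+i+k}{\beta+i}.
\]
By continuity of zeros, $\sum x_kz^k/(\beta)_k$ has $n$ negative zeros.
Reversing the coefficients gives the same for
$\sum x_kz^k/(\beta)_{n-k}$. Start with $(1+z)^n$ and apply both
operations for each $\beta_i$. The result is a positive multiple of $A_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:preserve}]
The two triangles have the form \eqref{eq:triangle}, with
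$w_n=n!(\theta+1)_n$ and $w_n=n!(2)_n\cdots(d)_n$, respectively. By
Lemma~\ref{lem:real} and Theorem~\ref{thm:criterion}, it suffices that
their row polynomials be strongly $t$-log-convex. In case (a), the
required differences are the Hankel minors with rows $0,1$ and columns
$n-1,m$, so Theorem~\ref{thm:hankel} applies. In case (b), this is
Theorem~\ref{thm:CS} below.
\end{proof}

\subsection{The Hoggatt row polynomials}

\begin{theorem}[{Chern--Shi \cite[Theorem~1.2]{ChernShi}}]\label{thm:CS}
For each $d\ge1$, the polynomials $A_n(t)=\sum_k\Hog nkd t^k$ form a
strongly $t$-log-convex sequence.
\end{theorem}

A reader who is content to quote this theorem, as in~\cite{Zeng}, can
pass to Section~\ref{sec:conclude}. Chern and Shi prove it by an
inductive Schur-positivity argument; the case $d=3$ is due to Liu and
Mao~\cite{LiuMao}. Like them, we begin with rectangular Schur functions.
We then use two copies of $S=SL_d(\C)$, placed block-diagonally in
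$GL_{2d}(\C)$, in the spirit of Ginibre's duplicate
variables~\cite{Ginibre}.

Modules are finite-dimensional and rational, and superscripts denote
invariants. We write $X\boxtimes Y$ for $X\otimes Y$ with the two copies
of $S$ acting on the two factors. For $\lambda\in\mathbb Z^N$, let
$V_\lambda$ be the space of polynomials $f$ on $N\times N$ matrices such
that
\[
 f(gb)=b_{11}^{\lambda_1}\cdots b_{NN}^{\lambda_N}f(g)
 \quad\text{for all invertible upper triangular }b.
\]
The group $GL_N$ acts by $(\gamma f)(g)=f(\gamma^\T g)$. By
$GL_N\times GL_N$ duality \cite[Section~5.6]{GW}, $V_\lambda$ is the
irreducible polynomial module with character $s_\lambda$ if $\lambda$ is
a partition, and $V_\lambda=0$ otherwise.

\begin{lemma}\label{lem:invariants}
For any polynomial $GL_{2d}$-module $V$ and any $S$-modules $X,Y$,
\[
 \dim\bigl(V\otimes(X\boxtimes Y)\bigr)^{S\times S}\le
 \dim\bigl(V\otimes(\C\boxtimes(X\otimes Y))\bigr)^{S\times S}.
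\]
\end{lemma}

\begin{proof}
We may take $V=V_\lambda$ for a partition $\lambda$. Let $\lambda^+$ and
$\lambda^-$ consist of its first $d$ and last $d$ parts, and put
\[
 W=(V_{\lambda^+}\otimes V_{\lambda^-}\otimes X\otimes Y)^S,\qquad
 L=\lambda_d-\lambda_{d+1}+1.
\]
We show that $L\dim W$ lies between the two sides.

For $\lambda_{d+1}\le k\le\lambda_d$, the skew shape $\lambda/(k^d)$
falls into two pieces, $\lambda^+-(k^d)$ and $\lambda^-$, with no common
row or column. In the branching rule
$s_\lambda(u,v)=\sum_\mu s_\mu(u)s_{\lambda/\mu}(v)$, each of these $L$
rectangles $\mu=(k^d)$ therefore contributes a copy of the
$S\times S$-module $\C\boxtimes(V_{\lambda^+}\otimes V_{\lambda^-})$. So
the right side is at least $L\dim W$.

Now put $M_\lambda=(V_\lambda\otimes(X\boxtimes Y))^{S\times S}$. View its
elements as equivariant $X\otimes Y$-valued polynomials in
$g=\left(\begin{smallmatrix}A&C\\B&D\end{smallmatrix}\right)$, with
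blocks of size $d$. Sending $f$ to the polynomial
\[
 (x,y)\longmapsto f\begin{pmatrix}x&0\\x&y\end{pmatrix}
\]
defines a linear map $M_\lambda\to W$. Indeed, right multiplication by
block-diagonal upper triangular matrices acts on $x$ and $y$ separately,
and left multiplication by the diagonal copy of $S$ acts on them
simultaneously.

Let $f$ be in the kernel, and put $\delta=\det A-\det B$. If
$\det A=\det B\ne0$, then
\[
 g=\begin{pmatrix}I&0\\0&BA^{-1}\end{pmatrix}
 \begin{pmatrix}A&0\\A&AB^{-1}D-C\end{pmatrix}
 \begin{pmatrix}I&A^{-1}C\\0&I\end{pmatrix},
\]
with the first factor in $S\times S$, so $f(g)=0$. Thus $(\det A)f$
vanishes wherever $\delta$ does. The polynomial $\delta$ is squarefree,
having degree at most one in each variable. It is coprime to $\det A$,
because $\det A$ and $\det B$ have no variable in common. By the
Nullstellensatz, $\delta$ divides $f$.

Since $\delta$ is an $S\times S$-invariant element of $V_\varepsilon$,
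where $\varepsilon=(1^d,0^d)$, the quotient $f/\delta$ lies in
$M_{\lambda-\varepsilon}$. Hence
\[
 \dim M_\lambda\le\dim W+\dim M_{\lambda-\varepsilon}.
\]
As long as we remain among partitions, subtracting $\varepsilon$ does not
change the $S$-modules $V_{\lambda^\pm}$. After $L$ subtractions we reach
a non-partition, so $M_{\lambda-L\varepsilon}=0$. This gives
$\dim M_\lambda\le L\dim W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CS}]
Let $E=\bigwedge\C^d$, graded by exterior degree. By the dual Cauchy
identity \cite[Section~7.14]{Stanley}, the $S$-invariants of
$E^{\otimes n}$ occur only in degrees $dk$, with dimension
$s_{(d^k)}(1^n)$. The hook-content formula \cite[Section~7.21]{Stanley}
evaluates this as $\Hog nkd$. So $(E^{\otimes n})^S$ has Hilbert series
$A_n(z^d)$.

For $m\ge n\ge1$, take
\[
 V=\Bigl(\bigwedge\C^{2d}\Bigr)^{\otimes(n-1)},\qquad
 X=E,\qquad Y=E^{\otimes(m-n+1)}.
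\]
As a graded $S\times S$-module, $V$ is
$E^{\otimes(n-1)}\boxtimes E^{\otimes(n-1)}$. The two spaces in
Lemma~\ref{lem:invariants} thus have Hilbert series $A_n(z^d)A_m(z^d)$
and $A_{n-1}(z^d)A_{m+1}(z^d)$. Apply the lemma to each triple of
homogeneous components of $V,X,Y$, and sum over the triples of a given
total degree. We obtain $A_{n-1}A_{m+1}\coef A_nA_m$.
\end{proof}

\section{Concluding remarks and further directions}\label{sec:conclude}

\subsection*{Rogers moments}
The argument of Section~\ref{sec:rows} also gives the Hankel theorem
of~\cite{ZengQ}. For $0<q<1$ and $-1<\beta<1$, put
$c_k=(1-\beta)q^k/(1-\beta q^k)\in[0,1]$. The Jacobi coefficients there
factor as
\[
 \frac{(1-q^k)(1-\beta^2q^{k-1})}{(1-\beta q^{k-1})(1-\beta q^k)}
 =(1+\beta c_{k-1})(1-c_k).
\]
One only has to replace the row $(0,1+t,2)$ in \eqref{eq:row} by
$(0,1+t,1+\beta)$. The determinant $1+t^s$ then becomes
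$1+(1-\beta)(t+\cdots+t^{s-1})+t^s$.

\subsection*{Gamma-shift triangles}
Zeng~\cite{Zeng} poses two questions about the triangles
\eqref{eq:triangle} with $w_n=(\beta_1)_n\cdots(\beta_s)_n$ and all
$\beta_i\ge1$. When are the rows strongly $t$-log-convex, and when does
the transformation preserve this property? Theorem~\ref{thm:criterion}
and Lemma~\ref{lem:real} show that the two questions have the same answer
whenever some $\beta_i$ equals $1$. The answer is not always positive:
for $a(n,k)=\binom nk^3$, the coefficient of $t^2$ in $A_1A_3-A_2^2$ is
$54-66$. We do not determine which shifts are admissible.

\end{document}
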